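\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\GG{\mathrm{G}}
\def\d{\mathrm{d}}

\begin{document}

\title[A monotone quantity for the Laplacian coflow]{A monotone quantity for the Laplacian coflow on 3-Sasakian 7-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every 3-Sasakian 7-manifold carries two natural 3-parameter families of coclosed $\GG_2$-structures, each containing a nearly parallel $\GG_2$-structure. A theorem of Kennon and Lotay states that, up to scale, the Laplacian coflow takes every member of either family to the nearly parallel one. We give a short proof based on one scale-invariant rational function, which is monotone along the coflow in both families. It yields explicit Lyapunov functions, from which long-time existence, convergence and stability follow together.
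\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Nearly parallel \texorpdfstring{G\textsubscript{2}}{G2}-structures}
Let $\varphi$ be the 3-form of a $\GG_2$-structure on a 7-manifold and let $\psi=*\varphi$ be its dual 4-form. One calls $\varphi$ \emph{coclosed} if $\d\psi=0$, and \emph{nearly parallel} if $\d\varphi=\lambda\psi$ for a constant $\lambda\neq0$. In the latter case the induced metric is Einstein with positive scalar curvature. Many examples come from 3-Sasakian geometry: on a 3-Sasakian 7-manifold, the given metric and a second, \emph{squashed}, Einstein metric are induced by nearly parallel $\GG_2$-structures \cite{FKMS}, which we denote by $\varphi^{ts}$ and $\varphi^{np}$ respectively.

\subsection{Geometric flows}
The \emph{Laplacian coflow} of coclosed $\GG_2$-structures, which goes back (with the opposite sign) to \cite{KMT}, and Bryant's \emph{Laplacian flow} \cite{Bryant} are the equations
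\[
\frac{\partial\psi}{\partial t}=\Delta\psi
\qquad\text{and}\qquad
\frac{\partial\varphi}{\partial t}=\Delta\varphi,
\]
where $\Delta$ is the Hodge Laplacian of the evolving metric. Both flows simply dilate a nearly parallel $\GG_2$-structure, so one may ask whether such a structure attracts other solutions once the scale is removed.

Kennon and Lotay \cite{KL} answered this question for two families of coclosed $\GG_2$-structures $\varphi_{a,b,c}$ on a 3-Sasakian 7-manifold, recalled in \S\ref{ss:ansatz}. Here $a,c>0$ and $b\neq0$, and the sign $\epsilon$ of $b$ labels the family. As in \cite{KL}, solutions are sought within the families, where the flows become ordinary differential equations. By the \emph{rescaled} flow we mean the path $c^{-3}\varphi_{a,b,c}=\varphi_{a/c,b/c,1}$.

\subsection{Main results}
Our purpose is to give a simple proof of the main theorem of Kennon and Lotay \cite[Theorem 1.1]{KL}, in the following form.

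\begin{theorem}\label{thm:coflow}
Given any initial $\GG_2$-structure in either family, the Laplacian coflow has a unique solution $\varphi(t)$ in that family. This solution exists for all $t\geq0$ and, as $t\to\infty$,
\[
c(t)^{-3}\varphi(t)\longrightarrow
\begin{cases}\varphi^{np}&\text{if }\epsilon=1,\\ \varphi^{ts}&\text{if }\epsilon=-1,\end{cases}
\]
smoothly. In each family the limit is the only critical point of the rescaled coflow, and it is stable: rescaled solutions which start sufficiently close to it stay in any prescribed neighbourhood of it.
\end{theorem}

The argument in \cite{KL} reduces the rescaled coflow to a planar system and, for each value of $\epsilon$, divides the phase plane along the nullclines. Escape to infinity is excluded by Gr\"onwall estimates, collapse is treated by a local study of a degenerate critical point on the boundary, and closed orbits are dealt with by appeal to the gradient structure of the coflow. Lotay and Stein \cite{LS} later deduced from this theorem the corresponding statement for a normalized coflow. We are not aware of another proof.

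We keep the families and the idea of a planar reduction from \cite{KL}, and replace the whole phase plane analysis by the observation that
\begin{equation}\label{eq:Phi.intro}
\Phi=\frac{(a-b)^2(a^2+c^2)^2}{a^3|b|c^2}
\end{equation}
\emph{never increases along the coflow, in either family}. Checking this amounts to completing one square. For $\epsilon=-1$ the function $\Phi$ is a proper, strict Lyapunov function for the rescaled coflow. For $\epsilon=1$ it vanishes wherever $a=b$, and we obtain such a function by combining it with an elementary function of $a/c$. No nullclines, linearizations or Poincar\'e--Bendixson theory are needed.

Reversing time, as in \cite{KL}, we also recover \cite[Theorem 1.2]{KL}.

\begin{theorem}\label{thm:flow}
The Laplacian flow preserves both families. After rescaling, $\varphi^{np}$ and $\varphi^{ts}$ are sources, and no non-constant solution in the families converges to either of them.
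\end{theorem}

\subsection{Summary}
In \S\ref{sec:G2} we describe the two families and express the exterior derivative on them by a $3\times3$ matrix. In \S\ref{sec:coflow} we derive the flow equations, establish the monotonicity of $\Phi$ and prove Theorem \ref{thm:coflow}. The proof of Theorem \ref{thm:flow} is in \S\ref{sec:flow}. Beyond the structure equations of 3-Sasakian geometry, everything we use is proved below.

\section{\texorpdfstring{$\GG_2$}{G2}-structures on 3-Sasakian 7-manifolds}\label{sec:G2}

\subsection{3-Sasakian 7-manifolds}
Let $(M^7,g_M)$ be a compact 3-Sasakian manifold. We need only the following standard description, for which see \cite{BG}; the normalizations are those of \cite[\S2]{KL}. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. There are global 1-forms $\eta_i$ and 2-forms $\omega_i$ on $M$ such that, locally, $\eta_1,\eta_2,\eta_3$ extend to an orthonormal coframe by 1-forms $f_0,\dots,f_3$ with $\omega_i=f_0\wedge f_i+f_j\wedge f_k$, and
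\begin{equation}\label{eq:structure}
\d\eta_i=-2\eta_j\wedge\eta_k-2\omega_i,\qquad
\d\omega_i=2\eta_k\wedge\omega_j-2\eta_j\wedge\omega_k.
\end{equation}
We introduce the forms
\begin{align*}
\alpha_0&=\eta_1\wedge\eta_2\wedge\eta_3,&
\beta_0&=\tfrac12\,\omega_1\wedge\omega_1=f_0\wedge f_1\wedge f_2\wedge f_3,\\
\alpha_1&=\eta_1\wedge\omega_1+\eta_2\wedge\omega_2,&
\beta_1&=\eta_2\wedge\eta_3\wedge\omega_1+\eta_3\wedge\eta_1\wedge\omega_2,\\
\alpha_2&=\eta_3\wedge\omega_3,&
\beta_2&=\eta_1\wedge\eta_2\wedge\omega_3.
\end{align*}
From \eqref{eq:structure} we obtain
\begin{equation}\label{eq:dalpha}
\d\alpha_0=-2\beta_1-2\beta_2,\qquad
\d\alpha_1=-8\beta_0+4\beta_2,\qquad
\d\alpha_2=-4\beta_0+2\beta_1-2\beta_2.
\end{equation}
The right-hand sides are linearly independent, so $\beta_0,\beta_1,\beta_2$ are exact.

\subsection{The ansatz}\label{ss:ansatz}
The families of \cite[\S2.4]{KL} are as follows. We absorb the sign into $b$, so our $b$ is called $\epsilon b$ there.

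\begin{definition}
For $a,c>0$ and $b\neq0$, let
\[
\varphi=\varphi_{a,b,c}=a^2b\,\alpha_0-ac^2\alpha_1-bc^2\alpha_2.
\]
\end{definition}

In the coframe $a\eta_1,a\eta_2,b\eta_3,cf_0,\dots,cf_3$ this is the standard $\GG_2$ 3-form. It therefore defines a $\GG_2$-structure for which that coframe is oriented and orthonormal. For $x=(x_0,x_1,x_2)\in\mathbb{R}^3$ we set
\begin{align*}
\varphi[x]&=x_0\,a^2b\,\alpha_0-x_1\,ac^2\alpha_1-x_2\,bc^2\alpha_2,\\
\psi[x]&=x_0\,c^4\beta_0-x_1\,abc^2\beta_1-x_2\,a^2c^2\beta_2.
\end{align*}
In the same coframe one reads off $*\varphi[x]=\psi[x]$. With $\mathbf 1=(1,1,1)$ we have $\varphi=\varphi[\mathbf 1]$ and $\psi=\psi[\mathbf 1]$, so $\varphi$ is coclosed. Up to scale, $\varphi$ is determined by
\[
u=\frac ba\qquad\text{and}\qquad X=\frac{a^2}{c^2},
\]
and the two families correspond to the quadrants $\Omega_\epsilon=\{(u,X):\epsilon u>0,\ X>0\}$.

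\begin{lemma}\label{lem:d}
We have
\[
\d\varphi[x]=\frac2a\,\psi[Ax],\qquad\text{where}\qquad
A=\begin{pmatrix}0&4X&2uX\\ X&0&1\\ uX&2&-u\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:dalpha}, $\d\varphi[x]$ equals
\[
(8ac^2x_1+4bc^2x_2)\beta_0-(2a^2bx_0+2bc^2x_2)\beta_1-(2a^2bx_0+4ac^2x_1-2bc^2x_2)\beta_2 .
\]
Dividing the three brackets by $\frac2a c^4$, $\frac2a abc^2$ and $\frac2a a^2c^2$ gives the entries of $Ax$.
\end{proof}

\subsection{Nearly parallel \texorpdfstring{G\textsubscript{2}}{G2}-structures}
Consider the points
\[
p_{1}=\left(1,\tfrac15\right)\in\Omega_{1}\qquad\text{and}\qquad p_{-1}=(-1,1)\in\Omega_{-1}.
\]
Since
\begin{equation}\label{eq:A1}
A\mathbf 1=\big(2X(u+2),\ X+1,\ (X-1)u+2\big),
\end{equation}
we have $A\mathbf 1=\frac65\mathbf 1$ at $p_1$ and $A\mathbf 1=2\cdot\mathbf 1$ at $p_{-1}$. By Lemma \ref{lem:d}, the corresponding $\GG_2$-structures
\[
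\varphi^{np}=\varphi_{1/\sqrt5,\,1/\sqrt5,\,1}\qquad\text{and}\qquad\varphi^{ts}=\varphi_{1,-1,1}
\]
are nearly parallel. They induce the squashed Einstein metric and $g_M$ respectively.

\section{Laplacian coflow}\label{sec:coflow}

\subsection{The flow equations}
As $\psi$ is closed and $\d^*=*\d*$ on 4-forms, two applications of Lemma \ref{lem:d} give
\begin{equation}\label{eq:Laplacian}
\Delta\psi=\d{*}\d\varphi=\frac4{a^2}\,\psi[\sigma],\qquad\sigma=A^2\mathbf 1.
\end{equation}
Multiplying \eqref{eq:A1} by $A$, we find
\begin{align*}
\sigma_0&=2X(X-1)u^2+4Xu+4X(X+1),\\
\sigma_1&=(2X^2+X-1)u+4X^2+2,\\
\sigma_2&=(2X^2-X+1)u^2+(4X^2-2)u+2(X+1).
\end{align*}
Define a new time $\tau$ by $\d\tau/\d t=4/a^2$ and $\tau(0)=0$. A dot will denote $\d/\d\tau$.

\begin{lemma}\label{lem:eqns}
A path in either family solves the Laplacian coflow if and only if $\frac{\d}{\d\tau}\log c^4=\sigma_0$ and
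\begin{equation}\label{eq:system}
\dot u=u(1-u)H,\qquad\dot X=XG,
\end{equation}
where
\begin{align*}
H&=(2X^2-X+1)u+2X(2X-1),\\
G&=(X+1)u^2+2(2X^2-2X-1)u-2(2X-1)(X+1).
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:Laplacian}, the coflow says exactly that $c^4$, $abc^2$ and $a^2c^2$ have logarithmic $\tau$-derivatives $\sigma_0$, $\sigma_1$ and $\sigma_2$. Now $u=abc^2/(a^2c^2)$ and $X=a^2c^2/c^4$, while $\sigma_1-\sigma_2=(1-u)H$ and $\sigma_2-\sigma_0=G$.
\end{proof}

Up to a change of time, \eqref{eq:system} is the system of \cite[\S3.1]{KL}, which is written there in the variables $X$ and $Y=|u|X$.

\subsection{A monotone quantity}
In our variables the function \eqref{eq:Phi.intro} becomes
\[
\Phi=\frac{(1-u)^2}{|u|}\cdot\frac{(1+X)^2}{X}.
\]
The next result is the heart of the proof.

\begin{proposition}\label{prop:monotone}
Along \eqref{eq:system} we have $\dot\Phi=-P\Phi$, where
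\begin{equation}\label{eq:P}
P=2(X^2-X+1)u^2+\kappa(2X-1)u+2(2X-1)^2,\qquad\kappa=\frac{X^2+6X+1}{X+1}.
\end{equation}
Moreover,
\begin{equation}\label{eq:square}
P\geq2\Big(2X-1+\frac{\kappa u}4\Big)^2+\frac32(1-X)^2u^2.
\end{equation}
In particular, $P>0$ on $\Omega_1\cup\Omega_{-1}$ except at $p_{-1}$.
\end{proposition}

\begin{proof}
Logarithmic differentiation for $u\neq1$, and continuity at $u=1$, give $\dot\Phi=-P\Phi$ with
\[
P=(1+u)H+\frac{1-X}{1+X}\,G.
\]
This is a quadratic in $u$. Its coefficients of $u^2$, $u$ and $1$ are
\begin{align*}
(2X^2-X+1)+(1-X)&=2(X^2-X+1),\\
(6X^2-3X+1)+\frac{2(1-X)(2X^2-2X-1)}{1+X}&=\frac{2X^3+11X^2-4X-1}{1+X}=\kappa(2X-1),\\
2X(2X-1)-2(1-X)(2X-1)&=2(2X-1)^2,
\end{align*}
which proves \eqref{eq:P}. Since $0<\kappa=2(1+X)-\frac{(1-X)^2}{1+X}\leq2(1+X)$, we have
\[
2(X^2-X+1)-\frac{\kappa^2}8\geq2(X^2-X+1)-\frac{(1+X)^2}2=\frac32(1-X)^2,
\]
and \eqref{eq:square} follows on completing the square. As $u\neq0$, the right-hand side of \eqref{eq:square} vanishes only if $X=1$, in which case $\kappa=4$ and so $u=-1$.
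\end{proof}

\begin{remark}
Here is one way to find $\Phi$. For any function $g$, the derivative of $\log\big(|u|/(1-u)^2\big)+g(X)$ is $(1+u)H+hG$, where $h=X\,\d g/\d X$. For this to have a sign near $p_{-1}$ we need $h(1)=0$. At the degenerate boundary point $(u,X)=(0,\frac12)$ we have $G=-3H$ to first order, which forces $h(\frac12)=\frac13$. The function $h=(1-X)/(1+X)$ satisfies both conditions and produces $-\log\Phi$.
\end{remark}

\subsection{Long-time behaviour}
We use the classical criterion of Lyapunov, in the global form due to Barbashin and Krasovskii (see e.g.~\cite[\S4.1]{Khalil}). We include its proof.

\begin{lemma}\label{lem:Lyapunov}
Consider a smooth vector field on an open set $\Omega\subset\mathbb R^2$ and a point $p\in\Omega$. Suppose that $L:\Omega\to\mathbb R$ is smooth, has compact sublevel sets, and satisfies $\dot L<0$ on $\Omega\setminus\{p\}$. Then $p$ is the only critical point of the flow, it is stable, and every solution exists for all $\tau\geq0$ and converges to $p$.
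\end{lemma}

\begin{proof}
The function $L$ attains its minimum, and $\dot L=0$ wherever it does so. Hence $p$ is the unique minimum point. The compact sets $K_\delta=\{L\leq L(p)+\delta\}$ are forward invariant, and for $\delta>0$ they form a neighbourhood basis of $p$. It follows that solutions exist for all $\tau\geq0$ and that $p$ is a stable critical point. A solution which never entered $K_\delta$, for some $\delta>0$, would stay in a compact subset of $\Omega\setminus\{p\}$. There $\dot L$ is bounded above by a negative constant, which is impossible as $L$ is bounded below. So all solutions converge to $p$, and there is no other critical point.
\end{proof}

\begin{proposition}\label{prop:L}
The functions
\[
L_{-1}=\Phi\qquad\text{and}\qquad L_1=12(\Phi+16)^2+5\log X+\frac1X
\]
satisfy the hypotheses of Lemma \ref{lem:Lyapunov} for the system \eqref{eq:system}, with $\Omega=\Omega_\epsilon$, $p=p_\epsilon$ and $L=L_\epsilon$.
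\end{proposition}

\begin{proof}
\emph{The case $\epsilon=-1$.} Here $\Phi=(|u|+2+|u|^{-1})(X+2+X^{-1})$ is positive and has compact sublevel sets, so the claim follows from Proposition \ref{prop:monotone}.

\emph{The case $\epsilon=1$.} The function $f=5\log X+1/X$ tends to $+\infty$ as $X\to0$ or $X\to\infty$, and $\Phi\geq4(1-u)^2/u$. Hence $L_1$ has compact sublevel sets. The same bound on $\Phi$ gives the first of the inequalities
\begin{equation}\label{eq:bounds}
\frac{(1+u)^2}u\leq\frac{\Phi+16}4,\qquad(1+X)^2u^2\leq6P.
\end{equation}
For the second, if $X\leq\frac12$ then $1+X\leq3(1-X)$ and we use \eqref{eq:square}. If $X\geq\frac12$ then all terms in \eqref{eq:P} are non-negative, so $P\geq2(X^2-X+1)u^2\geq\frac12(1+X)^2u^2$.

Subtracting from $G$ its value at $u=1$, we may write
\[
G=1-5X+E,\qquad E=(u-1)\big(4X^2+(u-3)X+u-1\big).
\]
Clearly $|E|\leq4|1-u|(1+u)(1+X)^2$. By the definition of $\Phi$ and \eqref{eq:bounds},
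\[
\frac{E^2}X\leq16\,\Phi\cdot\frac{(1+u)^2}u\cdot(1+X)^2u^2\leq24(\Phi+16)P\Phi.
\]
Using $(5X-1)E\leq\frac12(5X-1)^2+\frac12E^2$, we deduce that
\[
\dot f=\frac{(5X-1)G}X\leq-\frac{(5X-1)^2}{2X}+12(\Phi+16)P\Phi.
\]
The derivative of $12(\Phi+16)^2$ is $-24(\Phi+16)P\Phi$, and therefore
\[
\dot L_1\leq-\frac{(5X-1)^2}{2X}-12(\Phi+16)P\Phi.
\]
Since $P>0$ on $\Omega_1$, this is negative unless $X=\frac15$ and $u=1$.
\end{proof}

It remains to restore the scale and the original time.

\begin{proof}[Proof of Theorem \ref{thm:coflow}]
By Lemma \ref{lem:eqns}, the coflow within either family is a smooth system of ordinary differential equations, so it has a unique maximal solution. By Lemma \ref{lem:Lyapunov} and Proposition \ref{prop:L}, the solution $(u,X)$ of \eqref{eq:system} exists for all $\tau\geq0$ and converges to $p_\epsilon$, which is stable and is the only critical point in $\Omega_\epsilon$. We recover $c$ for all $\tau\geq0$ by integrating $\frac{\d}{\d\tau}\log c^4=\sigma_0$, and then $a=c\sqrt X$ and $b=ua$.

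Since $\sigma=A^2\mathbf 1$, the limit of $\sigma_0$ is $\frac{36}{25}$ if $\epsilon=1$ and $4$ if $\epsilon=-1$. Thus $c$ is eventually increasing, and $a^2=Xc^2$ is bounded away from zero. Consequently $t=\frac14\int_0^\tau a^2$ tends to infinity with $\tau$, and the coflow exists for all $t\geq0$. Finally,
\[
c^{-3}\varphi=uX^{3/2}\alpha_0-X^{1/2}\alpha_1-uX^{1/2}\alpha_2
\]
is a combination of fixed forms with coefficients depending continuously on $(u,X)$. The convergence and stability of $(u,X)$ therefore give the stated smooth convergence and stability.
\end{proof}

\begin{remark}
The rescaling can be made explicit. We have $\d(c^2)/\d t=2\sigma_0/X$, so $c(t)^2/t$ tends to $\frac{72}5$ if $\epsilon=1$ and to $8$ if $\epsilon=-1$.
\end{remark}

\section{Laplacian flow}\label{sec:flow}

The Laplacian flow is governed by the same functions $\sigma_0,\sigma_1,\sigma_2$, so no further estimates are required.

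\begin{proof}[Proof of Theorem \ref{thm:flow}]
Applying the Hodge star to \eqref{eq:Laplacian} gives $\Delta\varphi=4a^{-2}\varphi[\sigma]$. Hence the Laplacian flow preserves both families, and it says that $a^2b$, $ac^2$ and $bc^2$ have logarithmic $\tau$-derivatives $\sigma_0$, $\sigma_1$ and $\sigma_2$. As $u=bc^2/(ac^2)$ and $X=a^2b/(bc^2)$, we obtain
\[
\dot u=u(\sigma_2-\sigma_1)=-u(1-u)H,\qquad\dot X=X(\sigma_0-\sigma_2)=-XG.
\]
This is \eqref{eq:system} run backwards, so $p_\epsilon$ is a source by Lemma \ref{lem:Lyapunov} and Proposition \ref{prop:L}. Along any non-constant solution, $L_\epsilon$ starts above its minimum $L_\epsilon(p_\epsilon)$ and increases. Such a solution cannot approach $p_\epsilon$, nor can it approach $p_{-\epsilon}$, since it stays in $\Omega_\epsilon$.
\end{proof}

\end{document}
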